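\documentclass[oneside,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Exc}{Exc}
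\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Excisive approximation via well-pointed endofunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stoll's theorem that Goodwillie's construction
yields a universal excisive approximation for every full shape. The new
ingredient is that the two natural maps $TF\to T^2F$ are homotopic, which
makes the universal property formal. We also give short proofs of Stoll's
two comparisons with classical calculus, which concern the limit of the
Taylor graph and shapes with values in a cube.
\end{abstract}

\tableofcontents

\section{Introduction}

Goodwillie's calculus \cite{Goo92,Goo03} studies a functor through its
universal $n$-excisive approximations, where excision is a condition on
cubical diagrams. An account for $\infty$-categories is
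\cite[Section~6.1]{HA}. Stoll \cite{Sto} replaced the cubes by certain maps
of posets $\sigma\colon\check S\to S$, called \emph{shapes}. A functor is
then \emph{$\sigma$-excisive} if it turns $S$-indexed diagrams that are left
Kan extended along $\sigma$ into limit diagrams. As for cubes, there is an
explicit map $t_F\colon F\to TF$, and $P_\sigma F$ is defined as the colimit
of
\[
F\xrightarrow{\ t_F\ }TF\xrightarrow{\ t_{TF}\ }T^2F\longrightarrow\cdots.
\]
Our main purpose is to simplify the proof of the following result.

\begin{introtheorem}[Stoll]\label{A}
For every full shape $\sigma$, finite or not, $F\to P_\sigma F$ is the
universal map from $F$ to a $\sigma$-excisive functor.
\end{introtheorem}
\noindent(The hypotheses are listed in Theorem~\ref{thm:approx}, which also
allows shapes that are not full.)

Two things have to be shown. The first is that $P_\sigma F$ is excisive, and
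here we follow Rezk \cite{Rez}, as Stoll does. The second is universality.
Goodwillie, Lurie and Stoll obtain it by proving that $P_\sigma$ inverts
$F\to P_\sigma F$. In \cite[Section~3]{Sto} this takes a chain of lemmas:
the join functors defining $T$ preserve terminal objects and contractible
colimits; $P_\sigma$ commutes with precomposition by such functors;
$P_\sigma$ preserves the limit defining $T$, and hence inverts $t_F$; and
$P_\sigma$ preserves sequential colimits.

We need none of these. We observe instead that the map used in Rezk's
argument also gives a homotopy
\[
Tt_F\simeq t_{TF}\colon TF\longrightarrow T^2F.
\]
Thus $T$ is, up to homotopy, \emph{well-pointed} in the sense of Kelly
\cite{Kel}. The usual argument for such endofunctors then gives universality
in a few lines, and it needs no higher coherence of the homotopy. To our
knowledge this route is new even for cubes. For other treatments of
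excisive approximation, see Hilman and Linskens \cite{HL}, who adapt the
methods of Goodwillie and Rezk to parametrised posets, and Anel, Biedermann,
Finster and Joyal \cite{ABFJ}, who derive the classical approximations from
a theory of monoidal localizations.

The two other main results of \cite{Sto} have short proofs as well. The
approximations of a functor for varying $\sigma$ form a diagram, its
\emph{Taylor graph}, which contains the Taylor tower.

\begin{introtheorem}[Stoll]\label{B}
The Taylor tower is homotopy initial in the Taylor graph of finite non-inane
shapes. In particular the two have the same limit.
\end{introtheorem}

\begin{introtheorem}[Stoll]\label{C}
Let $\sigma$ be a finite shape with values in the cube of subsets of a set
$N$, and let $n$ be the least number of its values that cover $N$. Then the
$\sigma$-excisive functors are exactly the $(n-1)$-excisive ones.
\end{introtheorem}
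\noindent(These are Theorems~\ref{thm:graph} and~\ref{thm:cubes}.)

Theorem~\ref{B} and one half of Theorem~\ref{C} follow from a single
criterion. The other half of Theorem~\ref{C} is proved in
\cite[Section~6]{Sto} by an induction on three parameters, using a family of
auxiliary cubes. We extend the diagram to a lattice of down-sets instead,
after which it suffices to choose a point of $N$ that is missed by fewer
than $n$ given values of $\sigma$.

No result of \cite{Sto} or of classical calculus is assumed. We quote only
general facts about $\infty$-categories.

\paragraph{Structure of this paper.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:excisive}
recalls shapes and proves Theorem~\ref{A}. Section~\ref{sec:maps} contains
the criterion just mentioned, and Sections~\ref{sec:cubes}
and~\ref{sec:graph} prove Theorems~\ref{C} and~\ref{B}. The general facts
are stated in Appendix~\ref{sec:facts}.

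\section{Notation and conventions}\label{sec:notation}

We use $\infty$-categories as in \cite{HTT}, passing to a larger universe
when necessary. Posets are small, maps of posets preserve the order, and
subsets of posets carry the induced order. A poset is \emph{contractible} if
its nerve is weakly contractible.

\begin{notation}
We write $s\vee u$ for the join of two elements of a poset $S$. For
$G\subseteq S$ we put $G_{\le s}=\{g\in G\mid g\le s\}$. If $S$ has a least
element $0$, we put $S_+=S\setminus\{0\}$, and for a diagram
$Z\colon S\to\cD$ we denote the canonical map by
\[
\gamma\colon Z(0)\longrightarrow\lim_{S_+}Z.
\]
The diagram is \emph{cartesian} if $\gamma$ is an equivalence. Since limits
commute with limits, a pointwise limit of cartesian diagrams is cartesian.
\end{notation}

\begin{definition}
Let $\sigma\colon B\to S$ be a map of posets. A diagram $X\colon S\to\cC$ is
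\emph{$\sigma$-cocartesian} if the canonical map
$\colim_{\sigma(b)\le s}X(\sigma(b))\to X(s)$ is an equivalence for all
$s\in S$. When $S$ has a least element, a functor $F\colon\cC\to\cD$ is
\emph{$\sigma$-excisive} if $FX$ is cartesian for every such $X$. These
functors span a full subcategory
$\Exc_\sigma(\cC,\cD)\subseteq\Fun(\cC,\cD)$.
\end{definition}

\begin{notation}
Let $\cP(N)$ be the poset of subsets of a set $N$, and let $\cP_{\le1}(N)$
consist of those with at most one element. For $N=\{1,\dots,n\}$, $n\ge0$,
the inclusion is written $\iota_n\colon\cP_{\le1}(n)\to\cP(n)$. As usual,
\emph{strongly cocartesian} means $\iota_n$-cocartesian, and
\emph{$(n-1)$-excisive} means $\iota_n$-excisive.
\end{notation}

\section{Excisive approximations}\label{sec:excisive}

\subsection{Shapes}

The definitions in this subsection are Stoll's, and its statements are
variants of ones in \cite{Sto}.

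\begin{definition}
A \emph{shape} is a map of posets $\sigma\colon\check S\to S$ such that $S$
has all joins, the least element $0$ is a value of $\sigma$, and the poset
\begin{equation}\label{eq:shape}
\{b\in\check S\mid\sigma(b)\le u\text{ and }\sigma(k)\le s\vee\sigma(b)\}
\end{equation}
is contractible whenever $s,u\in S$ and $k\in\check S$ satisfy
$\sigma(k)\le s\vee u$. We always write $G=\sigma(\check S)\subseteq S$. The
shape is \emph{full} if $\check S\to G$ is an isomorphism, and \emph{finite}
if $\check S$ and $S$ are finite.
\end{definition}

\begin{example}\label{ex:cube}
The inclusion of a non-empty downward closed subset $G\subseteq\cP(N)$ is a
shape, because \eqref{eq:shape} has the least element $k\setminus s$. In
particular $\iota_n$ is a shape. Conversely, the image of any shape
$\sigma\colon\check S\to\cP(N)$ is downward closed: if
$u\subseteq\sigma(k)$ and $s=\sigma(k)\setminus u$, then each element $b$ of
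\eqref{eq:shape} has $\sigma(b)=u$.
\end{example}

\begin{definition}
For a finite shape $\sigma$, an $\infty$-category is \emph{$\sigma$-nice} if
it has finite colimits. For an infinite shape we ask for all colimits of
size at most $\max(|\check S|,|S|)$. An $\infty$-category $\cD$ is
\emph{$S$-differentiable} if it has sequential colimits and $S_+$-indexed
limits, and $\colim\colon\Fun(\NN,\cD)\to\cD$ preserves these limits.
\end{definition}

We will use the following form of the decomposition of colimits several
times (cf.\ \cite[Section~4.2.3]{HTT} and \cite[Section~3.3]{Sto}).

\begin{lemma}\label{lem:cover}
Let $\sigma\colon B\to Q$ and $h\colon A\to Q$ be maps of posets, and let
$\cC$ have colimits indexed by the subposets of $A$, $B$ and $A\times B$.
Let $X\colon Q\to\cC$ be $\sigma$-cocartesian and let $q\in Q$ be an upper
bound of $h(A)$. Suppose that
\[
A_b=\{a\in A\mid\sigma(b)\le h(a)\}
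\]
is contractible whenever $\sigma(b)\le q$. Then $\colim_AXh\to X(q)$ is an
equivalence.
\end{lemma}

\begin{proof}
Put $R=\{(a,b)\in A\times B\mid\sigma(b)\le h(a)\}$. There are equivalences
over $X(q)$
\[
\colim_{a\in A}Xh(a)
\simeq\colim_{a\in A}\ \colim_{\sigma(b)\le h(a)}X\sigma(b)
\simeq\colim_{(a,b)\in R}X\sigma(b)
\simeq\colim_{\sigma(b)\le q}X\sigma(b)
\simeq X(q).
\]
The outer two hold since $X$ is $\sigma$-cocartesian, and the second is
\ref{F:fubini}. For the third, by \ref{F:cofinal}, we need
$\{(a,b')\in R\mid b\le b'\}$ to be contractible when $\sigma(b)\le q$. This
holds because its projection to $A_b$ has the left adjoint $a\mapsto(a,b)$.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $\sigma$ be a shape, $\cC$ a $\sigma$-nice $\infty$-category and
$X\colon S\to\cC$ a diagram.
\begin{enumerate}[label=\alph*)]
\item $X$ is $\sigma$-cocartesian if and only if it is a left Kan extension
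of $X|_G$.
\item If $X$ is $\sigma$-cocartesian, then so is $X(s\vee-)$ for every
$s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in S$. The case $s=0$ of \eqref{eq:shape} says that
$\sigma\colon\{b\mid\sigma(b)\le u\}\to G_{\le u}$ is homotopy terminal,
which gives a). For b), apply Lemma~\ref{lem:cover} with
$A=\{b\mid\sigma(b)\le u\}$, $h(b)=s\vee\sigma(b)$ and $q=s\vee u$. The
posets $A_k$ are exactly those in \eqref{eq:shape}.
\end{proof}

\subsection{The construction}

For the rest of this section fix a shape $\sigma$, a $\sigma$-nice
$\infty$-category $\cC$ with a terminal object, and an $S$-differentiable
$\infty$-category $\cD$. Let $\cK\subseteq\Fun(S,\cC)$ be the full
subcategory of $\sigma$-cocartesian diagrams.

\begin{construction}\label{con:P}
By Lemma~\ref{lem:shape}~a) and \ref{F:kan}, restriction is an equivalence
$\cK\simeq\Fun(G,\cC)$. Hence $\ev_0\colon\cK\to\cC$ has a fully faithful
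right adjoint $J$, given by right Kan extension along $\{0\}\subseteq G$.
Explicitly, $J(x)$ is $x$ at $0$, is terminal on $G_+$, and is left Kan
extended from $G$ to $S$. We write $x\star s=J(x)(s)$ and identify $x\star0$
with $x$ through the counit. For $F\colon\cC\to\cD$ define
\[
TF=\lim_{s\in S_+}F(-\star s),
\qquad
t_F\colon F=F(-\star0)\xrightarrow{\ \gamma\ }TF.
\]
Let $P_\sigma F$ be the colimit of the sequence of maps
$t_{T^nF}\colon T^nF\to T^{n+1}F$, and let $p_F\colon F\to P_\sigma F$ be
the map from its first term. All of this is natural in $F$.
\end{construction}

For a full shape this is the construction of \cite[Section~3.2]{Sto}. The
proof rests on the following map, which for cubes is due to Rezk \cite{Rez}.

\begin{construction}\label{con:mu}
Let $\eta\colon\id\to J\circ\ev_0$ be the unit. By Lemma~\ref{lem:shape}~b),
$(X,s)\mapsto X(s\vee-)$ is a functor $\cK\times S\to\cK$. Composing it with
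$\eta$ gives a map
\[
\mu\colon X(s\vee u)\longrightarrow X(s)\star u,
\]
natural in $(X,s,u)\in\cK\times S\times S$. The two triangle identities say
that $\ev_0\eta$ and $\eta J$ are homotopic to identities. That is, up to
homotopy of natural transformations,
\begin{enumerate}[label=(\roman*)]
\item\label{mu1} for $u=0$, the map $\mu$ is the identity of $X(s)$;
\item\label{mu2} for $s=0$ and $X=J(x)$, the map $\mu$ is the identity of
$x\star u$.
\end{enumerate}
\end{construction}

\subsection{Proof of the approximation theorem}

\begin{theorem}\label{thm:approx}
Suppose that $\sigma\colon\check S\to S$ is a shape, that $\cC$ is
$\sigma$-nice and has a terminal object, and that $\cD$ is
$S$-differentiable. Then $P_\sigma$ takes values in $\Exc_\sigma(\cC,\cD)$,
and $p$ is the unit of an adjunction between $P_\sigma$ and the inclusion
$\Exc_\sigma(\cC,\cD)\subseteq\Fun(\cC,\cD)$.
\end{theorem}

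We apply $\mu$ twice. The first application is Rezk's argument.

\begin{lemma}\label{lem:excisive}
For every $F\colon\cC\to\cD$, the functor $P_\sigma F$ is $\sigma$-excisive.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:degenerate}
Z(-\vee u)\text{ is cartesian for every }Z\colon S\to\cD
\text{ and every }u\in S_+.
\end{equation}
Indeed, $-\vee u\colon S_+\to\{s\mid s\ge u\}$ is left adjoint to the
inclusion, hence homotopy initial, and its target has the least element $u$.
So the canonical map $Z(u)\to\lim_{s\in S_+}Z(s\vee u)$ is an equivalence.

Now let $X\in\cK$. By \ref{mu1} and the naturality of $\gamma$, the map
$t_FX$ factors as
\[
FX\xrightarrow{\ \gamma\ }\lim_{u\in S_+}FX(-\vee u)
\xrightarrow{\ \mu\ }\lim_{u\in S_+}F(X(-)\star u)=(TF)X.
\]
The middle diagram is cartesian by \eqref{eq:degenerate}. Doing this for
each $T^nF$ gives, by \ref{F:sequence}, a sequence
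\[
FX\to E_0\to(TF)X\to E_1\to(T^2F)X\to\cdots
\]
in which every $E_n$ is cartesian. Thus $(P_\sigma F)X\simeq\colim_nE_n$,
which is cartesian because $\cD$ is $S$-differentiable.
\end{proof}

The second application is the new step.

\begin{lemma}\label{lem:wellpointed}
For every $F\colon\cC\to\cD$, the maps $Tt_F$ and $t_{TF}$ from $TF$ to
$T^2F$ are homotopic.
\end{lemma}

\begin{proof}
For a diagram $W\colon S\times S\to\Fun(\cC,\cD)$, applying $\gamma$ in the
second or in the first variable gives maps
\[
\alpha_W\colon\lim_{s\in S_+}W(s,0)\longrightarrow\lim_{S_+\times S_+}W,
\qquad
\beta_W\colon\lim_{u\in S_+}W(0,u)\longrightarrow\lim_{S_+\times S_+}W,
\]
both natural in $W$. Take $W(s,u)=F((-\star s)\star u)$. Then
$\alpha_W=Tt_F$ and $\beta_W=t_{TF}$ by definition.

Put $Z(s)=F(-\star s)$ and $W'(s,u)=Z(s\vee u)$. For $X=J(x)$ the map $\mu$
has the form $x\star(s\vee u)\to(x\star s)\star u$, so it induces a map
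$\nu\colon W'\to W$. By \ref{mu1} and \ref{mu2}, the restrictions of $\nu$
to $S\times\{0\}$ and to $\{0\}\times S$ are each homotopic to the identity
of $Z$. Naturality of $\alpha$ and $\beta$ therefore gives
\[
Tt_F\simeq(\lim\nu)\circ\alpha_{W'},
\qquad
t_{TF}\simeq(\lim\nu)\circ\beta_{W'}.
\]

It remains to see that $\alpha_{W'}\simeq\beta_{W'}$. Let
$\lambda=(\lambda_s\colon TF\to Z(s))_{s\in S_+}$ be the limit cone. Then
$\alpha_{W'}$ classifies the cone on $W'|_{S_+\times S_+}$ with components
\[
TF\xrightarrow{\ \lambda_s\ }Z(s)\longrightarrow Z(s\vee u).
\]
The inequalities $s\le s\vee u$ form a map of posets
$S_+\times S_+\times[1]\to S_+$. Restricting $\lambda$ along it gives a
homotopy from this cone to the cone $(\lambda_{s\vee u})_{s,u}$. In the same
way, the inequalities $u\le s\vee u$ show that $\beta_{W'}$ also classifies
$(\lambda_{s\vee u})_{s,u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
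Let $H$ be $\sigma$-excisive. Then $t_H$ is an equivalence, as each $J(x)$
is $\sigma$-cocartesian. For any $F$ consider the maps
\[
\Map(TF,H)\xrightarrow{\ t_F^*\ }\Map(F,H)\xrightarrow{\ T\ }
\Map(TF,TH)\xrightarrow{\ t_F^*\ }\Map(F,TH).
\]
By naturality of $t$, the composite of the last two is
$\varphi\mapsto T\varphi\circ t_F\simeq t_H\circ\varphi$. By
Lemma~\ref{lem:wellpointed} and naturality, the composite of the first two
is
\[
\psi\longmapsto T\psi\circ Tt_F\simeq T\psi\circ t_{TF}\simeq t_H\circ\psi.
\]
These are homotopies of maps between mapping spaces, so both composites are
equivalences. Hence all three maps are equivalences. Applying this to every
$T^nF$, we find that
\[
p_F^*\colon\Map(P_\sigma F,H)\simeq\lim_n\Map(T^nF,H)
\longrightarrow\Map(F,H)
\]
is an equivalence. Lemma~\ref{lem:excisive} and \ref{F:adjoint} finish the
proof.
\end{proof}

\section{Comparing notions of excision}\label{sec:maps}

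In this section and the next, $\cC$ has finite colimits, $\cD$ has finite
limits, and excision refers to functors $\cC\to\cD$. The following criterion
is related to Stoll's indirect maps \cite[Section~4.1]{Sto}.

\begin{proposition}\label{prop:compare}
Let $\sigma$ be a finite shape and $f\colon S\to\cP(n)$ a map of posets with
$f^{-1}(\emptyset)=\{0\}$. Suppose that
\begin{equation}\label{eq:compare}
\{g\in G_{\le s}\mid i\in f(g)\}
\end{equation}
is contractible for all $s\in S$ and $i\in f(s)$. Then every
$\sigma$-excisive functor $F$ is $(n-1)$-excisive.
\end{proposition}

\begin{proof}
Let $Y\colon\cP(n)\to\cC$ be strongly cocartesian. Apply
Lemma~\ref{lem:cover} to $\iota_n$, with $h=f|_{G_{\le s}}$ and $q=f(s)$.
Here $A_\emptyset=G_{\le s}$ has a least element and $A_{\{i\}}$ is
\eqref{eq:compare}. It follows that $Yf$ is left Kan extended from $G$, that
is, $\sigma$-cocartesian. By Lemma~\ref{lem:shape}~b) we may replace $Y$ by
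$Y(V\cup-)$ in this argument, for any $V\in\cP(n)$. As $F$ is
$\sigma$-excisive, the map of cubes
\[
\gamma\colon FY\longrightarrow\lim_{s\in S_+}FY(-\cup f(s))
\]
is therefore an equivalence at every $V$. Each $f(s)$ on the right is
non-empty, so by \eqref{eq:degenerate}, which needs no differentiability,
$FY$ is a limit of cartesian cubes.
\end{proof}

\begin{definition}
A shape is \emph{non-inane} if every element of $S_+$ lies above an element
of $G_+$.
\end{definition}

\begin{corollary}\label{cor:compare}\leavevmode
\begin{enumerate}[label=\alph*)]
\item If $k\le n$, then every $(k-1)$-excisive functor is $(n-1)$-excisive.
\item If $\sigma$ is a finite non-inane shape and $G_+$ has $n$ minimal
elements, then every $\sigma$-excisive functor is $(n-1)$-excisive.
\end{enumerate}
\end{corollary}

\begin{proof}
For a), take the inclusion $f\colon\cP(k)\to\cP(n)$; then \eqref{eq:compare}
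is a point. For b), let $g_1,\dots,g_n$ be the minimal elements and put
$f(s)=\{i\mid g_i\le s\}$. Then $f^{-1}(\emptyset)=\{0\}$ because $\sigma$
is non-inane, and \eqref{eq:compare} has the least element $g_i$.
\end{proof}

\section{Shapes in a cube}\label{sec:cubes}

\begin{theorem}\label{thm:cubes}
Let $\sigma\colon\check S\to\cP(N)$ be a finite shape, and let $n$ be the
least number of members of $G$ with union $N$. A functor $F\colon\cC\to\cD$
is $\sigma$-excisive if and only if it is $(n-1)$-excisive. If $G$ does not
cover $N$, we set $n=\infty$ and read the latter condition as vacuous.
\end{theorem}

The lattice of down-sets in the proof is the codomain of Stoll's free shape
on $G$ \cite[Section~5.2]{Sto}. The claim about it is of the kind studied in
Hem's calculus on distributive lattices \cite{Hem}.

\begin{proof}
Let $F$ be $\sigma$-excisive and $N=g_1\cup\dots\cup g_n$ with $g_i\in G$.
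Put $f(U)=\{i\mid U\cap g_i\ne\emptyset\}$, which is empty only for
$U=\emptyset$. As $G$ is downward closed (Example~\ref{ex:cube}), the
inclusions $g\supseteq g\cap g_i\subseteq U\cap g_i$ contract the poset
\eqref{eq:compare} for $s=U$. So $F$ is $(n-1)$-excisive by
Proposition~\ref{prop:compare}.

Conversely, let $F$ be $(n-1)$-excisive and let $X\colon\cP(N)\to\cC$ be
$\sigma$-cocartesian. Let $\Lambda$ be the poset of non-empty downward
closed subsets of $G$, and define $h\colon\cP(N)\to\Lambda$ by
$h(U)=G_{\le U}$. The restriction $h|_G$ is fully faithful. Let
$X'\colon\Lambda\to\cC$ be the left Kan extension of $X|_G$ along it, so
that $X'(I)=\colim_IX$. Then $X'h\simeq X$, since both are left Kan
extensions of $X|_G$. We put $Z=FX'$ and have to show that $Zh$ is
cartesian.

For $I\in\Lambda$ let $m(I)$ be the set of minimal elements of
$G\setminus I$, and let $M=\{I\in\Lambda\mid |m(I)|<n\}$.

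\begin{claim}
The diagram $Z$ is a right Kan extension of $Z|_M$.
\end{claim}

Let $I\notin M$. The cube $V\mapsto X'(I\cup V)$, for $V\subseteq m(I)$, is
strongly cocartesian. To see this, apply Lemma~\ref{lem:cover} to $h|_G$ and
the map $I\cup-\colon\cP_{\le1}(V)\to\Lambda$, with $q=I\cup V$: the poset
$A_g$ is all of $\cP_{\le1}(V)$ if $g\in I$, and a point if $g\in V$. The
cube has dimension at least $n$, so $F$ makes it cartesian by
Corollary~\ref{cor:compare}~a). Moreover
\[
I\cup-\colon\cP(m(I))_+\longrightarrow\{I'\in\Lambda\mid I'\supsetneq I\}
\]
is homotopy initial, having the right adjoint $I'\mapsto I'\cap m(I)$. (This
intersection contains every minimal element of $I'\setminus I$, so it is not
empty.) Therefore $Z(I)\to\lim_{I'\supsetneq I}Z(I')$ is an equivalence. Now
adjoin the elements of $\Lambda\setminus M$ to $M$ one by one, in order of
decreasing cardinality. When $I$ is adjoined, all $I'\supsetneq I$ are
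already present, so at each step $Z$ is a right Kan extension. The claim
follows from transitivity \ref{F:kan}.

By the claim and the dual of Lemma~\ref{lem:cover}, the map
$Zh(\emptyset)\to\lim_{\cP(N)_+}Zh$ is an equivalence provided that, for
every $I\in M$, the poset
\[
\{U\in\cP(N)_+\mid h(U)\subseteq I\}
=\{U\in\cP(N)_+\mid g\not\subseteq U\text{ for all }g\in m(I)\}
\]
is contractible. The members of $m(I)$ are non-empty, and there are fewer
than $n$ of them, so some $x\in N$ lies in none of them. The inclusions
$U\subseteq U\cup\{x\}\supseteq\{x\}$ then contract this poset.
\end{proof}

\section{The Taylor graph and its limit}\label{sec:graph}

In this section $\cC$ has finite colimits and a terminal object, and $\cD$
has finite limits and sequential colimits which commute with each other.

\begin{notation}
For finite shapes, write $\sigma\le\tau$ if
$\Exc_\sigma(\cC,\cD)\subseteq\Exc_\tau(\cC,\cD)$ for all such $\cC$ and
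$\cD$. Let $\Sha$ be the preorder of those finite shapes that are
equivalent, under this relation, to a finite full non-inane shape.
\end{notation}

\begin{construction}
Fix $F\colon\cC\to\cD$. If $\sigma\le\tau$, then the space of maps
$P_\tau F\to P_\sigma F$ under $F$ is contractible by
Theorem~\ref{thm:approx}. Hence the full subcategory of
$\Sha^\op\times\Fun(\cC,\cD)_{F/}$ on the pairs $(\sigma,F\to P_\sigma F)$
projects to $\Sha^\op$ by an equivalence. Its inverse, followed by the other
projection, is the \emph{Taylor graph} $\Sha^\op\to\Fun(\cC,\cD)_{F/}$ of
$F$. The restriction to the shapes $\iota_n$ is the Taylor tower.
\end{construction}

The remaining step is the same as in \cite[Section~7.1]{Sto}.

\begin{theorem}\label{thm:graph}
The assignment $n\mapsto\iota_n$ is a homotopy initial functor
$\NN^\op\to\Sha^\op$. Consequently the Taylor graph and the Taylor tower
have the same limit whenever either limit exists.
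\end{theorem}

\begin{proof}
Each $\iota_n$ is a finite full non-inane shape, and the assignment is a
functor by Corollary~\ref{cor:compare}~a). For $\sigma\in\Sha$, the totally
ordered set $\{n\mid\sigma\le\iota_n\}$ is non-empty by
Corollary~\ref{cor:compare}~b), and hence contractible. Now apply the dual
of \ref{F:cofinal}.
\end{proof}

\appendix

\section{Standard facts about
\texorpdfstring{$\infty$}{infinity}-categories}\label{sec:facts}

We use the following statements and their duals. In \ref{F:kan} and
\ref{F:fubini} the colimits involved are assumed to exist.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:cofinal}
A map of preorders $r\colon A\to B$ is \emph{homotopy terminal}, meaning
that restriction along it does not change colimits, if and only if
$\{a\mid b\le r(a)\}$ is contractible for all $b\in B$
\cite[4.1.1.8 and 4.1.3.1]{HTT}. The dual notion is \emph{homotopy initial}.
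In particular, right adjoints are homotopy terminal and left adjoints are
homotopy initial. Maps $r\le r'$ are homotopic on nerves, so adjoints are
homotopy equivalences.

\item\label{F:kan}
For a subposet $B\subseteq Q$, restriction is an equivalence from the
diagrams $Q\to\cC$ that are left Kan extended from $B$ to $\Fun(B,\cC)$. Its
inverse is a fully faithful left adjoint of $\Fun(Q,\cC)\to\Fun(B,\cC)$
\cite[4.3.2.15 and 4.3.2.17]{HTT}. If $B\subseteq B'\subseteq Q$, the
diagram $X$ is left Kan extended from $B'$, and $X|_{B'}$ is left Kan
extended from $B$, then $X$ is left Kan extended from $B$
\cite[4.3.2.8]{HTT}.

\item\label{F:fubini}
If $(B_a)_{a\in A}$ is an increasing family of subposets of $B$ and
$R=\{(a,b)\mid b\in B_a\}\subseteq A\times B$, then
$\colim_R\simeq\colim_{a\in A}\colim_{B_a}$. Indeed, left Kan extension
along $R\to A$ is computed on the fibres, since the inclusion of
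$\{a\}\times B_a$ into $\{(a',b)\in R\mid a'\le a\}$ is a right adjoint.

\item\label{F:sequence}
A sequence of composable morphisms in an $\infty$-category extends to an
essentially unique $\NN$-indexed diagram \cite[Tag~00J4]{Ker}.

\item\label{F:adjoint}
Let $\mathcal E_0\subseteq\mathcal E$ be a full subcategory,
$P\colon\mathcal E\to\mathcal E_0$ a functor and $p\colon\id\to P$ a natural
transformation. If $p_x^*\colon\Map(Px,y)\to\Map(x,y)$ is an equivalence for
all $x\in\mathcal E$ and $y\in\mathcal E_0$, then $P$ is left adjoint to the
inclusion, with unit $p$ \cite[5.2.2.7 and 5.2.2.8]{HTT}.
\end{enumerate}

\end{document}
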